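\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Scalar Curvature Control along the Ricci Flow]{Integral Control of the Curvature Tensor by the Scalar Curvature along the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 53C21, 26D10}
\keywords{Ricci flow, scalar curvature, Hardy's inequality, curvature radius, remote balls}

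\begin{abstract}
We study whether the scalar curvature controls the full curvature tensor along the Ricci flow in dimensions at least four. On every time slice of a closed Ricci flow and for every $q<2$, we bound the $L^q$ norm of the curvature tensor linearly by the $L^q$ norm of $|R|+t^{-1}$. The constant depends only on $q$, the dimension and Perelman's entropy, and no such estimate holds for $q>2$. We also prove an $L^p$ Hardy inequality for the curvature radius in the exact range $1\le p<4$, and we deduce that the Ricci curvature is infinitesimally form bounded modulo the scalar curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hamilton--Ivey pinching estimate is one of the main reasons why the Ricci flow is so well understood in dimension three. It implies that $|\Rm|\le C(|R|+t^{-1})$ on a closed three-manifold, so that the scalar curvature $R$ governs the size of the whole curvature tensor; see \cite{Ham}. From dimension four on, Ricci-flat metrics need not be flat. It is a long-standing problem to decide in what sense, if any, the scalar curvature still controls the curvature tensor; see \cite{Knopf,Wang,B1}.

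In what follows, $(M,g_t)_{t\in[0,T]}$ is a smooth solution of $\partial_tg_t=-2\Ric$ on a closed connected manifold of dimension $n\ge2$. Perelman's entropy is
\[
 \mu(g,\tau)=\inf_{\|u\|_2=1}\int_M\bigl(\tau(4|\nabla u|^2+Ru^2)-u^2\log u^2\bigr)\,dg-\frac n2\log(4\pi\tau)-n .
\]
Our constants will depend on a number $Y$ such that
\begin{equation}\tag{NC}\label{NC}
 \mu(g_0,\tau)\ge-Y,\qquad \forall\, 0<\tau\le2T .
\end{equation}
This is not a restriction on the flow. Such a $Y$ always exists, and a single $Y$ serves for all $T$ below a finite singular time.

The pointwise form of the problem is the conjecture that a flow with bounded scalar curvature cannot become singular in finite time. It is true for K\"ahler flows \cite{Zh}. According to two recent preprints, it is true in dimension four \cite{OA1} and false in high dimensions \cite{OA2}. We are concerned with the integral form. Put
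\[
 \cR=|R(\cdot,T)|+T^{-1}.
\]
We ask for which exponents $q$ there is a constant $C=C(n,Y,q)$ such that every flow satisfying \eqref{NC} obeys the \emph{scalar control} estimate
\begin{equation}\tag{$\mathrm{SC}_q$}\label{SC}
 \int_M|\Rm|^q\,dg_T\le C\int_M\cR^q\,dg_T .
\end{equation}

Let us review what is known about the left-hand side. Bamler \cite{B3} proved an a priori bound for $\Rm$ in $L^q$ of space-time for $q<2$. On time slices, $\int|\Rm|^q$ stays bounded up to a finite singular time for $q<1$, and also for $q=1$ in dimension four; see Fang and Li \cite{FL1,FL2}. For $q>1$ it blows up on the product of a round two-sphere and a flat torus, so some information on $R$ is needed. If $R$ is \emph{uniformly bounded} on a time interval, then $\Rm$ is bounded in $L^q$ on time slices for every $q<2$, by Bamler's theorem \cite{B1}. Under the same hypothesis, the exponent $q=2$ was reached in dimension four by Simon \cite{Sim} and by Bamler and Zhang \cite{BZ}, and in dimensions at most seven by Huang and Zhang \cite{HZ}. For four-dimensional or K\"ahler flows, Liu and Simon \cite{LS} weakened the hypothesis to a bound for $R$ in $L^s$, $s>2$, uniformly in time. All these conditional results ask more integrability of $R$ than they give for $\Rm$.

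Our main result removes this loss in all dimensions, and it involves the scalar curvature at one time only.

\begin{theorem}\label{thm_SC}
Assume \eqref{NC} and let $0<q<2$. Then \eqref{SC} holds. Moreover, for every $\lambda>0$,
\begin{equation}\label{eq_level}
 \operatorname{vol}_{g_T}\{|\Rm|\ge\lambda\}\le C(n,Y,q)\int_M\min\Bigl\{1,\frac{\cR}{\lambda}\Bigr\}^q\,dg_T .
\end{equation}
If $n\ge4$ and $Y$ is large, then \eqref{SC} fails for every $q>2$.
\end{theorem}

In particular, at any finite-time singularity and for any $q<2$, the quantities $1+\|\Rm\|_q$ and $1+\|R\|_q$ remain comparable. The only exponent that we do not decide is $q=2$. Already for Ricci-flat metrics, that case amounts to the $L^2$ estimate of Jiang and Naber \cite{JN}.

Our approach comes from the work of D.~He \cite{He} on manifolds whose Ricci curvature is bounded below by $-Cr(x)^{-2}$, where $r(x)$ is the distance to a fixed point. There the manifold is covered by remote balls, of radius comparable to $r(x)$, on which the rescaled curvature is controlled. A weak-type estimate is proved by cutting at a scale chosen from the level. A Hardy inequality with weight $r(x)^{-p}$ glues the remote balls together and controls the remaining anchored piece. That inequality can be obtained from connectedness of the ends and a reverse doubling exponent larger than $p$, by the discretization method of \cite{GS,Min,DR}.

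A time slice of a Ricci flow has no distinguished point, but it carries a natural substitute for $r(x)$. For $3T/4\le t\le T$, define the curvature radius
\[
 \rho(x,t)=\sup\bigl\{0<r\le\sqrt T/2:\ |\Rm|\le r^{-2}\text{ on }B_t(x,r)\times[t-r^2,t]\bigr\},
\]
and write $\rho=\rho(\cdot,T)$. Then $\rho$ is $1$-Lipschitz for $g_T$, and at time $T$
\begin{equation}\tag{QD}\label{QD}
 |\Rm|\le\rho^{-2}.
\end{equation}
Our second result is the Hardy inequality for this weight.

\begin{theorem}\label{thm_Hardy}
Assume \eqref{NC} and let $1\le p<4$. Then, for every Lipschitz function $f$ on $M$,
\begin{equation}\tag{$\mathrm H_p$}\label{Hp}
 \int_M\frac{|f|^p}{\rho^p}\,dg_T\le C(n,Y,p)\int_M\bigl(|\nabla f|^p+\cR^{p/2}|f|^p\bigr)\,dg_T .
\end{equation}
If $n\ge4$ and $Y$ is large, then \eqref{Hp} fails for every $p\ge4$, even with $|\Rm|^{p/2}$ in place of $\rho^{-p}$.
\end{theorem}

For $p=2$, this says that Perelman's energy $\int(4|\nabla f|^2+Rf^2)$ controls $\int|\Rm|f^2$, up to a multiple of $T^{-1}\int f^2$. Taking $f$ to be a cutoff function gives a local estimate.

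\begin{corollary}\label{cor_local}
Assume \eqref{NC}. For $1\le p<4$, $x\in M$ and $0<r\le\sqrt T/4$,
\[
 \int_{B_T(x,r)}\rho^{-p}\,dg_T\le Cr^{n-p}+C\int_{B_T(x,2r)}|R|^{p/2}\,dg_T .
\]
If $n\ge4$ and $\int_{B_T(x,2r)}|R|^{n/2}dg_T\le\Lambda$, then the right-hand side is at most $C(n,Y,p,\Lambda)r^{n-p}$.
\end{corollary}

Thus, in the codimension-four estimate of \cite{B1}, the uniform space-time bound for $R$ can be replaced by a scale-invariant integral bound on one ball at one time.

The difficulty in both theorems is that the region where $\rho$ is small may have codimension two in a time slice. This alone would restrict us to $p<2$ and $q<1$. We therefore divide the remote balls into two classes. On an \emph{anchored} ball, $\cR$ is comparable to $\rho^{-2}$, and the right-hand side pays for it directly. On a \emph{static} ball, $\cR$ is much smaller than $\rho^{-2}$. We show that the curvature scale of a static ball persists far into the past, so that Bamler's space-time estimate gives codimension almost four for these balls within the time slice. This replaces reverse doubling. We then show that every static ball is joined to a much larger remote ball by a chain of bounded length. This replaces connectedness of the ends. The principle that codimension larger than $p$ yields an $L^p$ Hardy inequality is familiar in spaces with a global Poincar\'e inequality \cite{Leh}, but no such inequality is available here.

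\bigskip

Finally, we use \eqref{Hp} to glue local estimates for the Ricci tensor.

\begin{theorem}\label{thm_Ric}
Assume \eqref{NC}. For $0<\eps\le1$ and every Lipschitz function $f$,
\begin{equation}\label{eq_form}
 \int_M|\Ric|f^2\,dg_T\le\eps\int_M|\nabla f|^2\,dg_T+\frac{C(n,Y)}{\eps}\int_M\cR f^2\,dg_T .
\end{equation}
Moreover, if $2\le s<\infty$ and $1\le m<4s/(s+2)$, then
\begin{equation}\label{eq_Ric_Lm}
 \|\Ric\|_m\le C(n,Y,s,m)\|\cR\|_s,
\end{equation}
where the norms refer to the volume measure of $g_T$, normalized to have mass one.
\end{theorem}

\section{Preliminaries: entropy and curvature radius}

All our statements are invariant under parabolic rescaling. We rescale so that $T=4$ and then shift time, so that the flow is defined on $[-4,0]$ and the slice of interest is $t=0$. Balls, distances, volumes and integrals without a time label refer to this slice. The function $\rho(x,t)$ is now defined for $t\in[-1,0]$ and is at most $1$. The supremum in its definition is attained. Constants may depend on $n$ and $Y$ without further mention.

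Let $\Box=\partial_t-\Delta_t$, where $\Delta_t=\operatorname{div}\nabla$ is the Laplacian of $g_t$. The maximum principle gives $R\ge-n/4$ on $M\times[-2,0]$. Hence the function $S=R+n$ satisfies
\begin{equation}\label{eq_S}
 S\ge1,\qquad |R|\le S,\qquad \Box S=2|\Ric|^2\qquad\text{on }M\times[-2,0].
\end{equation}
At time $0$ it is comparable to $\cR$, and we work with $S$ from now on.

Let $K(x,t;y,s)$, $s<t$, be the heat kernel of $\Box$, and let $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dg_s$. This is a probability measure. The pointed Nash entropy is
\[
 \cN_{x,t}(\tau)=-\int_M\log K(x,t;\cdot,t-\tau)\,d\nu_{x,t;t-\tau}-\frac n2\log(4\pi\tau)-\frac n2 .
\]
We write $W^s$ for the $1$-Wasserstein distance of $g_s$. In the next lemma, (1) is due to Perelman \cite{Per}. The other items are in \cite[Theorem~8.1, Section~5 and Lemma~2.7]{B2}, in this order.

\begin{lemma}\label{le_basic}
Let $x,y\in M$, $t\in[-1,0]$ and $r,\tau\in(0,1]$.
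\begin{enumerate}
\item We have $\mu(g_t,\tau)\ge-Y$. If $r\le\rho(x,t)$, then $|B_t(x,r)|_{g_t}\ge\kappa r^n$, where $\kappa=\kappa(n,Y)>0$.
\item $|B(x,r)|\le Cr^n$.
\item $\cN_{x,t}(\tau)$ is nonincreasing in $\tau$ and at least $-Y$, and
\[
 \int_M\bigl(|\nabla\log K(x,t;\cdot,t-\tau)|^2+R\bigr)\,d\nu_{x,t;t-\tau}\le\frac n{2\tau}.
\]
\item $W^{-\tau}(\nu_{x,0;-\tau},\nu_{y,0;-\tau})\le d(x,y)$.
\end{enumerate}
\end{lemma}

Since $R\ge-n/4$, item (3) gives
\begin{equation}\label{eq_Fisher}
 \int_M|\nabla\log K(x,t;\cdot,t-\tau)|^2\,d\nu_{x,t;t-\tau}\le\frac n\tau .
\end{equation}
If $\|u\|_2=1$, Jensen's inequality gives $-\int u^2\log u^2\le\log|\{u\ne0\}|$. So item (1) implies that, for every nonzero Lipschitz function $u$ and $0<r\le1$,
\begin{equation}\label{eq_FK}
 |\{u\ne0\}|\ge r^n\exp\left(-Y-r^2\,\frac{\int_M(4|\nabla u|^2+Su^2)}{\int_Mu^2}\right).
\end{equation}

We also need the $\eps$-regularity theorem for the Nash entropy and its converse.

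\begin{lemma}[{\cite[Section~10]{B2}}]\label{le_epsreg}
There are $\eps_0=\eps_0(n)$ and $\theta=\theta(n,Y)$ in $(0,1)$ such that, for $x\in M$, $t\in[-1,0]$ and $0<r\le1$,
\begin{align}
 \cN_{x,t}(r^2)\ge-\eps_0&\implies\rho(x,t)\ge\eps_0r,\label{eq_reg1}\\
 \rho(x,t)\ge r&\implies\cN_{x,t}(\theta^2r^2)\ge-\eps_0/2.\label{eq_reg2}
\end{align}
\end{lemma}

The deepest result that we quote is Bamler's space-time curvature estimate. Let $r_{\Rm}(x,t)$ be the supremum of all $r>0$ such that $|\Rm|\le r^{-2}$ on $B_t(x,r)\times([t-r^2,t+r^2]\cap[-4,0])$. Note that $r_{\Rm}(x,t)\le\rho(x,t)$ whenever $\rho(x,t)<1$. For $t\in[-r^2,0]$, the time-$t$ slice of the $P^*$-parabolic ball of radius $r$ at $(z,0)$ is
\[
 P_t^*(z,r)=\bigl\{x\in M:\ W^{-r^2}(\nu_{x,t;-r^2},\nu_{z,0;-r^2})<r\bigr\}.
\]

\begin{proposition}[{\cite[Section~2]{B3}}]\label{prop_Bamler}
Let $0<a<4$, $z\in M$ and $0<r\le1$, so that $\cN_{z,0}(r^2)\ge-Y$. Then
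\[
 \int_{-r^2}^0\int_{P_t^*(z,r)}r_{\Rm}^{-a}\,dg_t\,dt\le C(n,Y,a)\,r^{n+2-a}.
\]
\end{proposition}

\section{Codimension four via the heat kernel}

The aim of this section is to transfer Proposition~\ref{prop_Bamler} to one time slice, without loss in the exponent, at the points where the scalar curvature is relatively small.

\begin{definition}
A point $x\in M$ is \emph{$\delta$-static} if $\rho(x)^2S(x,0)\le\delta$.
\end{definition}

By \eqref{eq_S}, a $\delta$-static point has $\rho(x)\le\sqrt\delta$. So any fixed multiple of $\rho(x)$ is less than $1$ once $\delta$ is small. Our first lemma says that smallness of $S$ spreads over a region of bounded curvature.

\begin{lemma}\label{le_spread}
For every $\eps>0$ there is $\omega(\eps)\in(0,\eps]$ with the following property. If $t\in[-1,0]$, $0<r\le\rho(x,t)$ and $r^2S(x,t)\le\omega(\eps)$, then
\[
 r^2S\le\eps\qquad\text{on }B_t(x,r/2)\times[t-r^2/2,t].
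\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $r_j^2S(x_j,t_j)\to0$. Then $r_j\to0$, because $S\ge1$. Rescale and shift each flow so that $r_j$ becomes $1$ and $t_j$ becomes $0$. We apply Lemma~\ref{le_basic}(1), Shi's estimates and the local version of Hamilton's compactness theorem. A subsequence converges, smoothly on compact sets, to a Ricci flow on $B(x_\infty,1)\times(-1,0]$. The rescaled functions $S$ converge to its scalar curvature $R_\infty$. Thus $R_\infty\ge0$, $\Box R_\infty\ge0$ and $R_\infty(x_\infty,0)=0$. The strong maximum principle gives $R_\infty\equiv0$, a contradiction.
\end{proof}

To iterate this lemma backwards in time, we must prevent the curvature radius from degenerating. We do so through the Nash entropy. Its almost constancy in time in the static regime is an idea from the analysis of static limits in \cite{B3}. A bound for $\partial_t\cN_{x,t}(\tau)$ by an integral of the Ricci curvature is also used in \cite{HY}. We prove the version that we need.

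\begin{lemma}\label{le_worldline}
For $x\in M$, $t\in[-1,0]$ and $0<\tau\le1$,
\begin{equation}\label{eq_dtN}
 |\partial_t\cN_{x,t}(\tau)|\le S(x,t)+\sqrt{nS(x,t)/\tau}.
\end{equation}
For $-1\le s<t\le0$,
\begin{equation}\label{eq_W1}
 W^s(\nu_{x,t;s},\nu_{x,0;s})\le\int_t^0\Bigl(\sqrt{S(x,t')}+\sqrt{n/(t'-s)}\Bigr)\,dt'.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_{s,t}h(x)=\int h\,d\nu_{x,t;s}$ for $h\in C^\infty(M)$. Then $\partial_tP_{s,t}h=\Delta_tP_{s,t}h$ and $\partial_sP_{s,t}h=-P_{s,t}\Delta_sh$. In Appendix~\ref{appendix} we check that, for $-2\le s<t\le0$,
\begin{gather}
 \int_MS\,d\nu_{x,t;s}\le S(x,t),\label{eq_super}\\
 |\Delta_tP_{s,t}h-P_{s,t}\Delta_sh|^2(x)\le S(x,t)\int_M|\nabla h|^2\,d\nu_{x,t;s}.\label{eq_comm}
\end{gather}

Fix $x$ and $\tau$, and put $s=t-\tau$ and $k_t=K(x,t;\cdot,t-\tau)$. Differentiating $\int k_t\,dg_{t-\tau}=1$ gives $\int\partial_tk_t\,dg_s=\int R\,d\nu_{x,t;s}$. Up to a constant, $-\cN_{x,t}(\tau)$ equals $P_{t-\tau,t}(\log k_t)(x)$. Therefore
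\[
 -\partial_t\cN_{x,t}(\tau)=\int_MR\,d\nu_{x,t;s}+(\Delta_tP_{s,t}-P_{s,t}\Delta_s)(\log k_t)(x).
\]
The first term has modulus at most $S(x,t)$, by \eqref{eq_S} and \eqref{eq_super}. The second is bounded by \eqref{eq_comm} and \eqref{eq_Fisher}. This proves \eqref{eq_dtN}.

Now fix $s\ge-1$ and a smooth $h$ with $|\nabla h|_{g_s}\le1$. Integration by parts and \eqref{eq_Fisher} give $|P_{s,t}\Delta_sh|\le\sqrt{n/(t-s)}$. By \eqref{eq_comm},
\[
 |\partial_tP_{s,t}h(x)|\le\sqrt{S(x,t)}+\sqrt{n/(t-s)}.
\]
Integrating in time and using Kantorovich duality, we obtain \eqref{eq_W1}.
\end{proof}

In the next lemma it is important that $C_1$ does not depend on $\Lambda$.

\begin{lemma}\label{le_persist}
Let $C_1=2/(\eps_0\theta)$. For every $\Lambda\ge1$ there is $\delta\in(0,1/\Lambda)$ such that every $\delta$-static point $x$ satisfies
\[
 \rho(x,t)\le C_1\rho(x),\qquad S(x,t)\le\frac1{\Lambda\rho(x)^2},\qquad\forall\, t\in[-\Lambda\rho(x)^2,0].
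\]
\end{lemma}

\begin{proof}
Write $\rho_0=\rho(x)$, and set
\[
 \tau_1=(\theta\rho_0)^2,\qquad\tau_2=(2\rho_0/\eps_0)^2,\qquad r=\eps_0\theta\rho_0 .
\]
For small $\delta$ we have $\tau_1<\tau_2\le1$ and $\Lambda\rho_0^2\le1$. By \eqref{eq_reg2}, $\cN_{x,0}(\tau_1)\ge-\eps_0/2$. Also $\cN_{x,0}(\tau_2)<-\eps_0$, since otherwise \eqref{eq_reg1} would give $\rho_0\ge2\rho_0$. Choose $\eta\in(0,1/\Lambda)$ with $\Lambda(\eta+\sqrt{n\eta}/\theta)\le\eps_0/2$.

Suppose that $t\in[-\Lambda\rho_0^2,0]$ and
\begin{equation}\label{eq_boot}
 S(x,\cdot)\le\eta\rho_0^{-2}\qquad\text{on }[t,0].
\end{equation}
By \eqref{eq_dtN}, $|\cN_{x,t}(\tau_i)-\cN_{x,0}(\tau_i)|\le\eps_0/2$ for $i=1,2$. Hence $\cN_{x,t}(\tau_1)\ge-\eps_0$ and $\cN_{x,t}(\tau_2)<-\eps_0/2$. The first inequality and \eqref{eq_reg1} give $\rho(x,t)\ge r$. The second, together with \eqref{eq_reg2} and the monotonicity of $\cN$, gives $\theta^2\rho(x,t)^2<\tau_2$. So \eqref{eq_boot} implies
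\begin{equation}\label{eq_boot2}
 r\le\rho(x,t)\le C_1\rho_0 .
\end{equation}

It remains to prove \eqref{eq_boot} for $t=-\Lambda\rho_0^2$. Let $N=\lceil2\Lambda(\eps_0\theta)^{-2}\rceil$ and $t_k=-kr^2/2$. Define $\eta_N=(\eps_0\theta)^2\eta$ and $\eta_k=\omega(\eta_{k+1})$ for $0\le k<N$, and require $\delta\le\eta_0$. We claim that $r^2S(x,\cdot)\le\eta_k$ on $[t_k,0]$ for $0\le k\le N$. This is clear for $k=0$. Assume it for some $k<N$. Then $t_k\ge-\Lambda\rho_0^2$, and \eqref{eq_boot} holds with $t=t_k$, because $\eta_k\le\eta_N$. By \eqref{eq_boot2}, $\rho(x,t_k)\ge r$. Lemma~\ref{le_spread} at $(x,t_k)$ now gives the claim for $k+1$. Since $t_N\le-\Lambda\rho_0^2$, the proof is complete.
\end{proof}

The following proposition plays the role of reverse doubling with any exponent $a<4$.

\begin{proposition}\label{prop_packing}
Let $0<a<4$. There is $C_2=C_2(n,Y,a)$ with the following property. For every $D\ge1$ there is $\delta>0$ such that, for all $z\in M$ and $s>0$,
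\[
 \bigl|\{x\in B(z,Ds):\ x\text{ is $\delta$-static and }s\le\rho(x)\le2s\}\bigr|\le C_2D^{n-a}s^n .
\]
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma~\ref{le_persist} with $\Lambda=4D^2$, and decrease it so that $2C_1\sqrt\delta<1$. Let $E$ be the set in question, which we may assume nonempty, and put $r=2Ds$. For $x\in E$ we have $r^2\le\Lambda\rho(x)^2\le1$. Thus
\[
 r_{\Rm}(x,t)\le\rho(x,t)\le2C_1s<1,\qquad S(x,t)\le r^{-2},\qquad\forall\, t\in[-r^2,0].
\]
If moreover $t\ge-r^2/(8n)$, then \eqref{eq_W1} and Lemma~\ref{le_basic}(4) give
\[
 W^{-r^2}(\nu_{x,t;-r^2},\nu_{z,0;-r^2})\le\frac{r^2}{8n}\cdot\frac{1+\sqrt{2n}}r+\frac r2<r .
\]
So $E\subset P_t^*(z,r)$ for these $t$. Since $\partial_t\,dg_t=-R\,dg_t$ and $R\ge-n/4$, we also have $dg_t\ge\frac12dg_0$ for these $t$. By Proposition~\ref{prop_Bamler},
\[
 \frac{r^2}{16n}\,|E|\,(2C_1s)^{-a}\le C(n,Y,a)\,r^{n+2-a},
\]
which is the assertion.
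\end{proof}

\section{Time slices as (QD) manifolds}

\subsection{Connectedness}

We show that a static point cannot be separated from the region where the curvature radius is much larger. If it could, the component containing it would be thin, by Proposition~\ref{prop_packing}. On the other hand, the boundary of this component has small capacity, so Perelman's noncollapsing argument applies inside it and forces Euclidean volume growth.

\begin{proposition}\label{prop_escape}
There is $C_3=C_3(n,Y)\ge1$ with the following property. For every $A\ge2$ there are $\sigma,\delta\in(0,1)$ such that every $\delta$-static point $x$ is joined to a point $y$ with $\rho(y)=A\rho(x)$ by a path contained in
\[
 B(x,C_3A\rho(x))\cap\{\sigma\rho(x)\le\rho\le A\rho(x)\}.
\]
\end{proposition}

\begin{proof}
Let $C_2$ be the constant of Proposition~\ref{prop_packing} for $a=3$, and set
\[
 c_0=\min\{\kappa,\exp(-Y-1-72\cdot2^n)\}.
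\]
Let $D$ be the least power of two such that $D\ge A$ and $c_0D^3>2C_2A^3$. Then $D\le C_3A$ with $C_3=C_3(n,Y)$. Fix $\sigma\in(0,1/4)$ so that
\begin{equation}\label{eq_sigma}
 2C_2D^{n-1}\sigma\le2^{-n}\kappa .
\end{equation}
We take $\delta\le(2D)^{-2}$, so that all radii used below are at most $1$ in the original units. For the rest of the proof we rescale lengths, $\rho$ and $S$ so that $\rho(x)=1$.

Let $U$ be the connected component of $B(x,D)\cap\{\rho>\sigma\}$ that contains $x$. It is open and contains $B(x,1/2)$. If $\rho\ge A$ somewhere in $U$, we follow a path in $U$ from $x$ to such a point and stop when $\rho$ first equals $A$. So suppose, for a contradiction, that $\rho<A$ on $U$.

\emph{Step 1: $U$ is thin.} Let $Z$ be a maximal $\sigma/4$-separated subset of $U$ containing $x$. By Lemma~\ref{le_basic}(1) and (2), $Z$ has at most $C(D/\sigma)^n$ points. The balls $B(z,\sigma/4)$, $z\in Z$, cover the connected set $U$. Hence every point of $U$ is reached from $x$ by at most $\#Z$ steps of length less than $\sigma/2$ between points of $U$. We apply Lemma~\ref{le_spread} with $r=\sigma$ at each step. This shows that $\sup_US$ is as small as we wish, provided that $\delta$ is small in terms of $n$, $Y$ and $A$.

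Since $\rho^2S\le A^2S$ on $U$, we can fix $\delta$ so that the following two statements hold. First, $S\le D^{-2}$ on $U$. Second, for each of the finitely many scales $s=2^j\sigma<A$, $j\ge0$, all points of $U$ are as static as Proposition~\ref{prop_packing} requires for the ratio $D/s$. Then $|U\cap\{s\le\rho\le2s\}|\le C_2D^{n-3}s^3$ for these $s$. Therefore
\begin{equation}\label{eq_thin}
 |U\cap\{\rho\le2\sigma\}|\le C_2D^{n-3}\sigma^3,\qquad|U|\le2C_2D^{n-3}A^3<c_0D^n .
\end{equation}

\emph{Step 2: $U$ is large.} Let $m(r)=|U\cap B(x,r)|$, so that $m(1/2)\ge2^{-n}\kappa$. For $1\le r\le D$, define
\[
 u=\min\Bigl\{1,\frac\rho\sigma-1\Bigr\}\cdot\min\Bigl\{1,\Bigl(2-\frac{2d(x,\cdot)}r\Bigr)_+\Bigr\}\quad\text{on }U,
\]
and $u=0$ elsewhere. At a point of $\partial U$, either $\rho=\sigma$ or $d(x,\cdot)=D$. Hence $u$ is Lipschitz on $M$. By \eqref{eq_thin} and \eqref{eq_sigma},
\begin{align*}
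 \int_Mu^2&\ge m(r/2)-C_2D^{n-3}\sigma^3\ge\tfrac12m(r/2),\\
 \int_M|\nabla u|^2&\le2C_2D^{n-3}\sigma+8r^{-2}m(r)\le9r^{-2}m(r).
\end{align*}
Since $r^2S\le1$ on $U$, inequality \eqref{eq_FK} yields
\[
 m(r)\ge r^n\exp\Bigl(-Y-1-72\,\frac{m(r)}{m(r/2)}\Bigr).
\]
Thus either $m(r)\ge2^nm(r/2)$ or $m(r)\ge c_0r^n$. By induction over $r=1,2,4,\dots,D$, we get $|U|=m(D)\ge c_0D^n$. This contradicts \eqref{eq_thin}.
\end{proof}

\subsection{Remote balls}

Choose a maximal family of points $x_\alpha$, $\alpha\in I$, such that the balls $B(x_\alpha,\rho_\alpha/40)$ are disjoint, where $\rho_\alpha=\rho(x_\alpha)$. The set $I$ is finite, because $\rho$ has a positive minimum. Our \emph{remote balls} and their enlargements are
\[
 B_\alpha=B(x_\alpha,\rho_\alpha/16),\qquad B_\alpha^*=B(x_\alpha,\rho_\alpha/4).
\]
We write $f_\alpha$ for the mean of $f$ over $B_\alpha$.

\begin{lemma}\label{le_cover}
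The balls $B_\alpha$ cover $M$ and have the following properties.
\begin{enumerate}
\item $|B_\alpha|\simeq|B_\alpha^*|\simeq\rho_\alpha^n$, and $\frac{15}{16}\rho_\alpha\le\rho\le\frac{17}{16}\rho_\alpha$ on $B_\alpha$.
\item If $y\in M$ and $0<s\le r\le1/2$, then at most $C(r/s)^n$ indices satisfy $x_\alpha\in B(y,r)$ and $\rho_\alpha\ge s$. The balls $B_\alpha^*$ have bounded overlap.
\item If $1\le p<\infty$, $f$ is Lipschitz and $B_\alpha\cap B_\beta\ne\emptyset$, then
\[
 \rho_\alpha^{-p}\int_{B_\alpha}|f-f_\alpha|^p+\rho_\alpha^{n-p}|f_\alpha-f_\beta|^p\le C_p\int_{B_\alpha^*}|\nabla f|^p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given $y\in M$, maximality provides $\alpha$ with $40\,d(y,x_\alpha)<\rho(y)+\rho_\alpha\le2\rho_\alpha+d(y,x_\alpha)$. So $y\in B_\alpha$. Item (1) follows from Lemma~\ref{le_basic} and the Lipschitz bound for $\rho$.

In (2), the balls $B(x_\alpha,s/40)$ are disjoint, have volume at least $\kappa(s/40)^n$, and lie in $B(y,2r)$. This gives the count. If $y\in B_\alpha^*$, then $\rho_\alpha\ge\frac45\rho(y)$ and $d(y,x_\alpha)<\frac13\rho(y)$. So the overlap bound is the case $s=r=\rho(y)/2$.

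For (3), note that $\rho_\beta\le\frac{17}{15}\rho_\alpha$, and hence $B_\beta\subset B_\alpha^*$. Since $|\Rm|\le\rho_\alpha^{-2}$ on $B(x_\alpha,\rho_\alpha)$, the scale-invariant $L^p$ Poincar\'e inequality holds on $B_\alpha^*$ with a uniform constant; see \cite{Buser,SC}. By (1), it gives $\int_{B_\alpha^*}|f-f_\alpha|^p\le C\rho_\alpha^p\int_{B_\alpha^*}|\nabla f|^p$. Restricting the left-hand side to $B_\alpha$ and to $B_\beta$ proves (3).
\end{proof}

The next lemma combines Propositions~\ref{prop_packing} and~\ref{prop_escape} in the form used for gluing.

\begin{lemma}\label{le_parent}
Let $1\le p<4$. There are a partition $I=I_{\rm an}\cup I_{\rm st}$, a map $\pi:I_{\rm st}\to I$ and a constant $C=C(n,Y,p)$ such that:
\begin{enumerate}
\item if $\alpha\in I_{\rm an}$, then $\rho_\alpha^{-2}\le CS$ on $B_\alpha$;
\item $\rho_\alpha\le\rho_{\pi(\alpha)}$ for $\alpha\in I_{\rm st}$, and for every $\beta\in I$,
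\begin{equation}\label{eq_contract}
 \sum_{\pi(\alpha)=\beta}\rho_\alpha^{n-p}\le\frac1{16}\rho_\beta^{n-p};
\end{equation}
\item each $\alpha\in I_{\rm st}$ has a chain $\alpha=\gamma_0,\dots,\gamma_k=\pi(\alpha)$ with $k\le C$ and $B_{\gamma_i}\cap B_{\gamma_{i+1}}\ne\emptyset$, and each index belongs to at most $C$ of these chains.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=(p+4)/2$. The number $A\ge2$ will be fixed below in terms of $n$, $Y$ and $p$. Take $\sigma$ from Proposition~\ref{prop_escape}. Take $\delta$ so small that this proposition applies, that Proposition~\ref{prop_packing} applies with $D=2C_3A$, and that $4C_3A\sqrt\delta\le1$. Let $I_{\rm st}$ be the set of $\alpha$ such that every point of $B_\alpha$ is $\delta$-static, and let $I_{\rm an}$ be its complement.

If $\alpha\in I_{\rm an}$, some $y\in B_\alpha$ satisfies $\rho(y)^2S(y)>\delta$. With $r=\rho_\alpha/2$ this gives $r^2S(y)>\delta/5$. Every $z\in B_\alpha$ satisfies $r\le\rho(z)$ and $y\in B(z,r/2)$. By Lemma~\ref{le_spread}, $r^2S(z)>\omega(\delta/5)$. This is (1).

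For $\alpha\in I_{\rm st}$, let $\ell_\alpha$ be the path from $x_\alpha$ given by Proposition~\ref{prop_escape}. Choose $\pi(\alpha)$ so that $B_{\pi(\alpha)}$ contains its endpoint. If $\pi(\alpha)=\beta$, then
\[
 \tfrac{15}{16}\rho_\beta\le A\rho_\alpha\le\tfrac{17}{16}\rho_\beta,\qquad d(x_\alpha,x_\beta)\le C_3A\rho_\alpha+\tfrac1{16}\rho_\beta .
\]
In particular $\rho_\alpha\le\rho_\beta$. With $s=3\rho_\beta/(4A)$, it also follows that $B_\alpha\subset B(x_\beta,2C_3As)$ and that $s\le\rho\le2s$ on $B_\alpha$. The balls $B(x_\alpha,\rho_\alpha/40)$ are disjoint, so Proposition~\ref{prop_packing} gives
\[
 \sum_{\pi(\alpha)=\beta}\kappa(\rho_\alpha/40)^n\le C_2(2C_3A)^{n-a}s^n .
\]
Since $\rho_\alpha\ge s$, we conclude that
\[
 \sum_{\pi(\alpha)=\beta}\rho_\alpha^{n-p}\le C_4A^{p-a}\rho_\beta^{n-p},
\]
where $C_4=C_4(n,Y,p)$ does not depend on $A$. As $p<a$, we can fix $A$ with $C_4A^{p-a}\le1/16$. This proves (2).

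Finally, let $\Gamma(\alpha)$ be the set of $\gamma$ such that $B_\gamma$ meets $\ell_\alpha$. These balls cover the connected set $\ell_\alpha$. So $\Gamma(\alpha)$ contains a chain without repetitions from $\alpha$ to $\pi(\alpha)$. For $\gamma\in\Gamma(\alpha)$,
\[
 \tfrac12\sigma\rho_\alpha\le\rho_\gamma\le2A\rho_\alpha,\qquad d(x_\alpha,x_\gamma)<2C_3A\rho_\alpha\le\tfrac12 .
\]
Lemma~\ref{le_cover}(2), centered at $x_\alpha$, bounds $\#\Gamma(\alpha)$. The same lemma, centered at $x_\gamma$ with $s=\rho_\gamma/(2A)$ and $r=\min\{1/2,4C_3A\rho_\gamma/\sigma\}$, bounds the number of $\alpha$ with $\gamma\in\Gamma(\alpha)$. This proves (3).
\end{proof}

\subsection{Gluing: the estimates of Theorems~\ref{thm_SC} and~\ref{thm_Hardy}}

\begin{proof}[Proof of \eqref{eq_level} and \eqref{SC}]
The integral in \eqref{eq_level} is nonincreasing in $q$, so we may assume $p=2q\in[1,4)$. Given the level $\lambda$, we choose the scale $s=\lambda^{-1/2}$ and give $B_\alpha$ the weight
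\[
 w_\alpha=\rho_\alpha^{n-p}\min\{\rho_\alpha,s\}^p .
\]
By \eqref{QD}, a ball $B_\alpha$ that meets $\{|\Rm|\ge\lambda\}$ has $\rho_\alpha\le\frac{16}{15}s$, and hence $|B_\alpha|\le Cw_\alpha$. So $|\{|\Rm|\ge\lambda\}|\le C\sum_{\alpha\in I}w_\alpha$. By Lemma~\ref{le_parent}(2),
\[
 \sum_{\alpha\in I_{\rm st}}w_\alpha\le\sum_{\beta\in I}\min\{\rho_\beta,s\}^p\sum_{\pi(\alpha)=\beta}\rho_\alpha^{n-p}\le\frac1{16}\sum_{\beta\in I}w_\beta .
\]
The sums are finite, so the static balls can be absorbed. By Lemma~\ref{le_parent}(1) and bounded overlap,
\[
 \sum_{\alpha\in I}w_\alpha\le2\sum_{\alpha\in I_{\rm an}}\rho_\alpha^n\min\{1,s^2\rho_\alpha^{-2}\}^q\le C\int_M\min\{1,S/\lambda\}^q .
\]
This is \eqref{eq_level}. To pass to the strong estimate, let $0<q<2$ and use \eqref{eq_level} with the exponent $q'=(q+2)/2$. Then
\[
 \int_M|\Rm|^q\le C\int_M\int_0^\infty\lambda^{q-1}\min\{1,\cR/\lambda\}^{q'}\,d\lambda\,dg
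 =C\Bigl(\frac1q+\frac1{q'-q}\Bigr)\int_M\cR^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{Hp}]
Let $X=\sum_{\alpha\in I}\rho_\alpha^{n-p}|f_\alpha|^p$. By Lemma~\ref{le_cover},
\begin{equation}\label{eq_disc}
 \int_M\frac{|f|^p}{\rho^p}\le CX+C\int_M|\nabla f|^p .
\end{equation}
For the anchored balls, Jensen's inequality and Lemma~\ref{le_parent}(1) give
\[
 \sum_{\alpha\in I_{\rm an}}\rho_\alpha^{n-p}|f_\alpha|^p\le C\int_MS^{p/2}|f|^p .
\]
Let $\alpha\in I_{\rm st}$. Its chain has bounded length, so all the radii in it are comparable to $\rho_\alpha$. We apply Lemma~\ref{le_cover}(3) to each link and sum over $\alpha$. By Lemma~\ref{le_parent}(3) and bounded overlap,
\[
 \sum_{\alpha\in I_{\rm st}}\rho_\alpha^{n-p}|f_\alpha-f_{\pi(\alpha)}|^p\le C\sum_{\gamma\in I}\int_{B_\gamma^*}|\nabla f|^p\le C\int_M|\nabla f|^p .
\]
Since $p<4$, we have $|f_\alpha|^p\le8|f_{\pi(\alpha)}|^p+8|f_\alpha-f_{\pi(\alpha)}|^p$. Hence \eqref{eq_contract} yields
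\[
 \sum_{\alpha\in I_{\rm st}}\rho_\alpha^{n-p}|f_\alpha|^p\le\frac12X+C\int_M|\nabla f|^p .
\]
Adding the two parts and absorbing $X/2$, we get $X\le C\int(|\nabla f|^p+S^{p/2}|f|^p)$. With \eqref{eq_disc}, this proves \eqref{Hp}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_local}]
Apply \eqref{Hp} to $f=\min\{1,(2-d(x,\cdot)/r)_+\}$, and use Lemma~\ref{le_basic}(2) and $T^{-1}\le r^{-2}$. The last assertion follows from H\"older's inequality and the same volume bound.
\end{proof}

\begin{remark}
Let $(M_\infty,g_\infty)$ be a singularity model, that is, a smooth pointed limit of $(M,Q_jg_{t_j},x_j)$, where $t_j$ tends to a finite singular time and $Q_j\to\infty$. The term $T^{-1}$ disappears in the limit. Hence, for $1\le p<4$,
\[
 \int_{M_\infty}|\Rm|^{p/2}|f|^p\le C\int_{M_\infty}\bigl(|\nabla f|^p+R^{p/2}|f|^p\bigr),\qquad\forall f\in C_c^\infty(M_\infty).
\]
\end{remark}

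\subsection{A Ricci-flat example: sharpness of the exponents}

We now complete the proofs of Theorems~\ref{thm_SC} and~\ref{thm_Hardy}. The Kummer construction (see \cite{Don}) gives Ricci-flat metrics $h_j$ on the K3 manifold $N$ whose diameters are bounded above and whose volumes are bounded above and below. It also gives points $o_j$ and scales $\eps_j\to0$ such that $(N,\eps_j^{-2}h_j,o_j)$ converges smoothly to the Eguchi--Hanson space.

For $n\ge4$, let $M$ be the product of $(N,h_j)$ with a fixed flat $(n-4)$-torus. We regard it as a constant Ricci flow with $T=1$, so that $\cR=1$. The curvature, diameter and volume bounds give a Sobolev inequality $\|u\|_{2n/(n-2)}\le C(\|\nabla u\|_2+\|u\|_2)$ with $C$ independent of $j$; see \cite{SC}. By Jensen's inequality, \eqref{NC} holds with $Y$ independent of $j$. Since the Eguchi--Hanson metric is not flat on any open set,
\begin{equation}\label{eq_EH}
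 \int_{B(o_j,\eps_j)}|\Rm|^q\,dh_j\ge c\,\eps_j^{4-2q}
\end{equation}
for large $j$. This disproves \eqref{SC} for $q>2$. Taking $f=1$, it also disproves \eqref{Hp} for $p>4$.

For $p=4$, let $d_j=d_{h_j}(o_j,\cdot)$ and $f_j=\min\{1,(\log d_j/\log\eps_j)_+\}$. Then $f_j=1$ on $B(o_j,\eps_j)$, so $\int|\Rm|^2f_j^4\ge c$ by \eqref{eq_EH}. On the other hand, Bishop's inequality $|B(o_j,r)|\le Cr^4$ gives
\[
 \int_M\bigl(|\nabla f_j|^4+f_j^4\bigr)\le C|\log\eps_j|^{-3}\longrightarrow0 .
\]
So \eqref{Hp} fails for $p=4$ as well. \qed

\section{Estimates for the Ricci curvature}

\subsection{A pointwise estimate on remote balls}

B.~Wang \cite{Wang} bounded $|\Ric|^2$ by the product of the suprema of $|\Rm|$ and $|R|$ over a parabolic region; see also \cite{BZ}. We need a version in which the scalar curvature is evaluated at a single point.

\begin{lemma}\label{le_Ric}
At time $0$ we have $|\Ric|\le C\sqrt S/\rho$.
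\end{lemma}

\begin{proof}
Fix $x$ and let $r=\rho(x)$. By Shi's estimates and Lemma~\ref{le_basic}(1), the flow has bounded geometry at scale $r$ near $(x,0)$. Hence there is a smooth cutoff $0\le\chi\le1$, supported in $B(x,r/2)\times[-r^2/2,0]$, with $\chi(x,0)=1$ and $|\nabla\chi|^2+|\Box\chi|\le Cr^{-2}$. Recall that $\Box|\Ric|^2\le-2|\nabla\Ric|^2+C|\Rm||\Ric|^2$. By Young's inequality,
\[
 \Box(\chi^2|\Ric|^2)\le-2\chi^2|\nabla\Ric|^2+8\chi|\nabla\chi||\Ric||\nabla\Ric|+\frac C{r^2}|\Ric|^2\le\frac C{r^2}|\Ric|^2 .
\]
By \eqref{eq_S}, the function $Cr^{-2}S-\chi^2|\Ric|^2$ is therefore a supersolution of the heat equation on $M\times[-r^2,0]$. It is nonnegative at time $-r^2$, and hence also at $(x,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_Ric}}

By Lemma~\ref{le_Ric}, $|\Ric|\le\eta\rho^{-2}+C\eta^{-1}S$ for every $\eta>0$. We multiply by $f^2$, integrate, and apply \eqref{Hp} with $p=2$. Taking $\eta$ to be a small multiple of $\eps$ gives \eqref{eq_form}.

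For \eqref{eq_Ric_Lm}, define $p$ by $1/p=1/m-1/(2s)$. The assumptions give $1\le p<4$ and $p/2\le s$. By Lemma~\ref{le_Ric}, H\"older's inequality and \eqref{Hp} with $f=1$,
\[
 \|\Ric\|_m\le C\|S\|_s^{1/2}\|\rho^{-1}\|_p\le C\|S\|_s^{1/2}\|S\|_{p/2}^{1/2}\le C\|S\|_s .
\]
This completes the proof. \qed

\begin{remark}
Applying \eqref{eq_form} to $f=|\nabla u|$ in Bochner's formula gives a Hessian estimate that involves only the scalar curvature:
\[
 \int_M|\nabla^2u|^2\le2\int_M(\Delta u)^2+C(n,Y)\int_M\cR|\nabla u|^2,\qquad\forall u\in C^\infty(M).
\]
Also, \eqref{eq_Ric_Lm} allows $m=2$ as soon as $s>2$, in every dimension. When $n=4$, the Gauss--Bonnet formula then bounds $\int|\Rm|^2$. For closed four-manifolds, this recovers the $L^2$ curvature bound of \cite{LS} from an $L^s$ bound for $R$ at the time in question only.
\end{remark}

\appendix
\section{The commutator estimate}\label{appendix}

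We prove \eqref{eq_super} and \eqref{eq_comm}. Fix $x\in M$ and $-2\le s<t\le0$. For a smooth function $F$ on $M\times[s,t]$, put
\[
 \mathcal I(F)=\int_s^t\int_MF(\cdot,t')\,d\nu_{x,t;t'}\,dt' .
\]
Duhamel's formula reads
\begin{equation}\label{eq_Duhamel}
 F(x,t)-\int_MF(\cdot,s)\,d\nu_{x,t;s}=\mathcal I(\Box F).
\end{equation}
With $F=S$, it gives \eqref{eq_super}. Since $S\ge0$, it also gives
\begin{equation}\label{eq_A1}
 2\,\mathcal I(|\Ric|^2)\le S(x,t).
\end{equation}

Let $u(\cdot,t')=P_{s,t'}h$, so that $\Box u=0$. Along the Ricci flow, the Ricci term in Bochner's formula cancels against the variation of the metric, and $\Box|\nabla u|^2=-2|\nabla^2u|^2$. By \eqref{eq_Duhamel},
\begin{equation}\label{eq_A2}
 2\,\mathcal I(|\nabla^2u|^2)\le\int_M|\nabla h|^2\,d\nu_{x,t;s}.
\end{equation}
By the contracted Bianchi identity, the time derivative of the operator $\Delta_t$ is $2\langle\Ric,\nabla^2\,\cdot\,\rangle$. Hence $\Box\Delta u=2\langle\Ric,\nabla^2u\rangle$, and \eqref{eq_Duhamel} gives
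\[
 (\Delta_tP_{s,t}h-P_{s,t}\Delta_sh)(x)=2\,\mathcal I(\langle\Ric,\nabla^2u\rangle).
\]
Now \eqref{eq_comm} follows from the Cauchy--Schwarz inequality, \eqref{eq_A1} and \eqref{eq_A2}.

\begin{thebibliography}{99}

\bibitem{B1} R.~H. Bamler, \emph{Convergence of Ricci flows with bounded scalar curvature}, Ann. of Math. (2) 188 (2018), 753--831.

\bibitem{B2} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci flow background}, arXiv:2008.07093.

\bibitem{B3} R.~H. Bamler, \emph{Structure theory of non-collapsed limits of Ricci flows}, arXiv:2009.03243.

\bibitem{BZ} R.~H. Bamler and Q.~S. Zhang, \emph{Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature}, Adv. Math. 319 (2017), 396--450.

\bibitem{Buser} P.~Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. (4) 15 (1982), 213--230.

\bibitem{DR} B.~Devyver and E.~Russ, \emph{Reverse inequality for the Riesz transforms on Riemannian manifolds}, arXiv preprint, 2022.

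\bibitem{Don} S.~K. Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a gluing problem}, in Advances in Geometric Analysis, Adv. Lect. Math. 21, International Press, 2012.

\bibitem{FL1} H.~Fang and Y.~Li, \emph{On the structure of noncollapsed Ricci flow limit spaces}, arXiv preprint, 2025.

\bibitem{FL2} H.~Fang and Y.~Li, \emph{Singular sets in noncollapsed Ricci flow limit spaces}, arXiv preprint, 2025.

\bibitem{GS} A.~Grigor'yan and L.~Saloff-Coste, \emph{Stability results for Harnack inequalities}, Ann. Inst. Fourier 55 (2005), 825--890.

\bibitem{Ham} R.~S. Hamilton, \emph{Non-singular solutions of the Ricci flow on three-manifolds}, Comm. Anal. Geom. 7 (1999), 695--729.

\bibitem{He} D.~He, \emph{Isoperimetric inequality on manifolds with quadratically decaying curvature}, arXiv preprint, 2025.

\bibitem{HY} W.~He and L.~Yan, \emph{Backward pseudolocality of $G_2$-Laplacian flow}, arXiv:2610.38418.

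\bibitem{HZ} X.~Huang and W.~Zhang, \emph{$L^2$ curvature bounds on Ricci flows with bounded scalar curvature up to dimension 7}, arXiv:2610.10575.

\bibitem{JN} W.~Jiang and A.~Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. (2) 193 (2021), 107--222.

\bibitem{Knopf} D.~Knopf, \emph{Estimating the trace-free Ricci tensor in Ricci flow}, Proc. Amer. Math. Soc. 137 (2009), 3099--3103.

\bibitem{Leh} J.~Lehrb\"ack, \emph{Hardy inequalities and Assouad dimensions}, J. Anal. Math. 131 (2017), 367--398.

\bibitem{LS} J.~Liu and M.~Simon, \emph{Integral curvature estimates for solutions to Ricci flow with $L^p$ bounded scalar curvature}, arXiv preprint, 2024.

\bibitem{Min} V.~Minerbe, \emph{Weighted Sobolev inequalities and Ricci flat manifolds}, Geom. Funct. Anal. 18 (2009), 1696--1749.

\bibitem{OA1} OpenAI, \emph{Bounded scalar curvature and smooth extension of four-dimensional Ricci flow}, preprint, 2026, \texttt{github.com/openai/math}.

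\bibitem{OA2} OpenAI, \emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Per} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SC} L.~Saloff-Coste, \emph{Aspects of Sobolev-Type Inequalities}, London Math. Soc. Lecture Note Ser. 289, Cambridge University Press, 2002.

\bibitem{Sim} M.~Simon, \emph{Some integral curvature estimates for the Ricci flow in four dimensions}, Comm. Anal. Geom. 28 (2020), 707--727.

\bibitem{Wang} B.~Wang, \emph{On the conditions to extend Ricci flow (II)}, Int. Math. Res. Not. (2012), no.~14, 3192--3223.

\bibitem{Zh} Z.~Zhang, \emph{Scalar curvature behavior for finite-time singularity of K\"ahler--Ricci flow}, Michigan Math. J. 59 (2010), 419--433.

\end{thebibliography}

\end{document}
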